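\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\D}{\mathcal D}
\newcommand{\Lyn}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sq}{\mathrm{sq}}
\newcommand{\word}[1]{\langle #1\rangle}

\title[Boolean Sums and Ramanujan Squares]{Boolean Sums and Ramanujan Squares:
Schur Positivity from Lyndon Words and Abelian Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E10; Secondary 05E05, 20C30, 17B01}
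\keywords{Schur positivity, plethysm, Lyndon words, Ramanujan sums}

\begin{document}

\begin{abstract}
Let $\ell_m$ be the Frobenius characteristic of the Lie representation of
$S_m$. Oh determined the sets $J$ of divisors of $n$ for which
$\sum_{d\in J}\ell_{n/d}[p_d]$ is Schur-positive, and deduced four
conjectures of Sundaram. Oh also proved the Ramanujan-square conjecture of
Shareshian and Sundaram and identified its vanishing coefficients. Both
proofs rest on character estimates for $n\ge18$ and on separate
calculations for $n<18$.

We give short proofs of both theorems in full. The first is an induction on
$n$, based on a plethystic recursion indexed by Lyndon words and on the
Pieri rule. The second reduces to prime powers and then sums characters over
abelian subgroups. Neither needs dimension bounds, numerical tables, or a
threshold on the degree.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

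Several Schur-positivity problems concern linear combinations of the power
sums $p_d^{n/d}$, $d\mid n$. The two main positivity theorems of Oh
\cite{Oh} are of this kind. We reprove them by comparing the functions in
question with others whose positivity is evident.

Write $[s_\lambda]F$ for the coefficient of the Schur function $s_\lambda$
in $F$, and $F\ge_sG$ when $[s_\lambda]F\ge[s_\lambda]G$ for all $\lambda$.
Thus $F$ is \emph{Schur-positive} when $F\ge_s0$. Let $\D(n)$ be the set of
positive divisors of $n$, let $\mu$ be the M\"obius function, and put
\[
 \ell_m\coloneqq\frac1m\sum_{j\mid m}\mu(j)p_j^{m/j},
 \qquad
 Q_{n,d}\coloneqq\ell_{n/d}[p_d],
 \qquad
 f_n^T\coloneqq\sum_{d\in T\cap\D(n)}Q_{n,d}.
\]
Here $F[G]$ is plethysm, $d$ divides $n$, and $T$ is a set of positive
integers. The functions $f_n^T$ are due to Sundaram
\cite{SundaramVariations}. For $J\subseteq\D(n)$ we follow \cite{Oh} in
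calling $Q_{n,J}\coloneqq f_n^J$ a \emph{Boolean $Q$-sum}.

The Boolean classification \cite[Theorem~4.6]{Oh} says that, for nonempty
$J$, there are just two obstructions to $Q_{n,J}\ge_s0$. One is
$1\notin J$. The other is that $n$ is even, $n\in J$, and $n/2\notin J$.
When only the second occurs, the sole negative Schur coefficient is
$[s_{(1^n)}]Q_{n,J}=-1$. We prove this as Theorem~\ref{thm:boolean}. It
implies \cite[Conjectures~1--4]{SundaramPrimePower}, the last of which was
first proved by Hou \cite{Hou}.

The second theorem \cite[Theorem~6.6]{Oh} concerns the Ramanujan sums
$c_d(r)$ and the function $R_n^{\sq}$ given by
\begin{equation}\label{eq:ramanujan}
 c_d(r)=\sum_{j\mid\gcd(d,r)}j\,\mu(d/j),
 \qquad
 R_n^{\sq}\coloneqq\sum_{d\mid n}c_d(n/d)^2p_d^{n/d}.
\end{equation}
All Schur coefficients of $R_n^{\sq}$ are positive, apart from a zero at
$(1^n)$ when $n\equiv2\pmod4$. Their nonnegativity had been conjectured by
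Shareshian and Sundaram \cite[Conjecture~38]{ShareshianSundaram}. We prove
the full statement as Theorem~\ref{thm:ramanujan}.

The closest earlier arguments are those of Hou and Oh. They fix $\lambda$,
express the coefficient of $s_\lambda$ as a weighted sum of character
values, and show that the identity class dominates. This requires the
Bernstein creation formula, Swanson's dimension bound, the Fomin--Lulov
inequality, and estimates for divisor sums. In \cite{Oh} it also requires
a separate treatment of the degrees below $18$. That method gives
quantitative information about the coefficients as well, which we do not
pursue.

Our proof of the classification starts from the known identity
\begin{equation}\label{eq:derived}
 \sum_{m\ge2}\ell_m=\sum_{k\ge1}\ell_k\Bigl[\sum_{m\ge2}s_{(m-1,1)}\Bigr],
\end{equation}
which describes the derived algebra of a free Lie algebra; see
\cite{Reutenauer} and \cite[Theorem~4.8]{SundaramCurious}. A variant of
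\eqref{eq:derived} expresses $f_n^T$ through $p_n$ and plethysms of the
functions $f_k^T$ with $k<n$. By induction, the terms that can be negative
are known explicitly, and we assign to each of them one or two positive
terms that dominate it. The approach is close in spirit to that of Kov\'acs
and St\"ohr \cite{KovacsStohr}, who obtained Klyachko's theorem on the
constituents of $\ell_n$ from the Littlewood--Richardson rule.

For $R_n^{\sq}$, Shareshian and Sundaram settled certain degrees by using
characters induced from a cyclic group
\cite[Theorem~36]{ShareshianSundaram}. We allow noncyclic abelian groups
too, after reducing to prime powers with the arithmetic product of Maia and
M\'endez \cite{MaiaMendez}. Odd powers of $2$ need one further classical
fact, Littlewood's formula for character values on classes with even
cycles.

Section~\ref{sec:recursion} derives the recursion and two Pieri
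inequalities. Section~\ref{sec:boolean} proves the Boolean classification.
Section~\ref{sec:ramanujan}, which can be read independently, treats
$R_n^{\sq}$, and Section~\ref{sec:questions} poses a question.

\section{Lyndon words and a plethystic recursion}\label{sec:recursion}

Our notation for symmetric functions is that of
\cite[Chapter~I]{Macdonald}, and infinite sums and products are read one
degree at a time. The symbol $\one_P$ is $1$ or $0$ according as $P$ is true
or false. Products of Schur-positive functions are Schur-positive. If $A$ is
a nonnegative integral combination of Schur functions of positive degree,
then
\begin{equation}\label{eq:plethysm}
 F\ge_sG\quad\Longrightarrow\quad F[A]\ge_sG[A]
\end{equation}
by \cite[Theorem~A2.7]{Stanley}. We shall work with the functions
\[
 W_m\coloneqq h_1h_{m-1}-h_m\qquad(m\ge1),
\]
so that $W_1=0$, $W_2=e_2$, and $W_m=s_{(m-1,1)}$ for $m\ge2$.

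\subsection{The recursion}

All words are over the ordered alphabet $\{2,3,4,\ldots\}$. A word
$u=\word{u_1,\ldots,u_t}$ has \emph{length} $|u|\coloneqq t$ and
\emph{weight} $u_1+\cdots+u_t$, and we put
$W_u\coloneqq W_{u_1}\cdots W_{u_t}$. Exponents on letters and words denote
repetition. A nonempty word is a \emph{Lyndon word} if it is strictly
smaller, lexicographically, than each of its nontrivial rotations. Let
$\Lyn$ be the set of Lyndon words and $\Lyn_m$ the set of those of weight
$m$. Note that $\Lyn_1=\varnothing$.

\begin{proposition}\label{prop:recursion}
For every set $T$ of positive integers and every $n\ge1$,
\begin{equation}\label{eq:recursion}
 f_n^T=\one_{n\in T}\,p_n+\sum_{k\mid n}\ \sum_{u\in\Lyn_{n/k}}f_k^T[W_u].
\end{equation}
\end{proposition}

\begin{proof}
Every word factors uniquely as a weakly decreasing product of Lyndon words
\cite[Theorem~5.1.5]{Lothaire}. The sum of $W_w$ over all words $w$
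therefore equals both $(1-\sum_{m\ge2}W_m)^{-1}$ and
$\prod_{u\in\Lyn}(1-W_u)^{-1}$. Hence
\[
 (1-p_1)\sum_{m\ge0}h_m=1-\sum_{m\ge2}W_m=\prod_{u\in\Lyn}(1-W_u).
\]
Taking logarithms, we obtain
\begin{equation}\label{eq:log}
 -\log(1-p_1)=\sum_{i\ge1}\frac{p_i}{i}-\sum_{u\in\Lyn}\log(1-W_u).
\end{equation}
For $d\ge1$, put
\[
 L_d\coloneqq\sum_{m\ge1}\ell_m[p_d]
 =-\sum_{j\ge1}\frac{\mu(j)}j\log(1-p_{dj}).
\]
Apply the operator $F\mapsto\sum_{j\ge1}\frac{\mu(j)}j\,p_{dj}[F]$ to
\eqref{eq:log}. Each map $F\mapsto p_{dj}[F]$ is a ring homomorphism, and
$\sum_{i,j\ge1}\mu(j)p_{dij}/(ij)=p_d$. The result is
\[
 L_d=p_d+\sum_{u\in\Lyn}L_d[W_u].
\]
Sum over $d\in T$, use $\sum_{d\in T}L_d=\sum_{k\ge1}f_k^T$, and take the
component of degree $n$.
\end{proof}

\subsection{Two Pieri inequalities}

The following inequalities will compare $e_k[W_m]$ with products $W_w$ in
which the letters of $w$ are not all equal.

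\begin{lemma}\label{lem:pieri}
One has
\begin{align}
 W_m^2&\le_sW_{m-1}W_{m+1}+W_2W_{m-1}^2\qquad(m\ge3),\label{eq:square}\\
 e_3[W_2]&\le_sW_3^2.\label{eq:cube}
\end{align}
\end{lemma}

\begin{proof}
For $m\ge2$, the identity $s_{(a,b)}=h_ah_b-h_{a+1}h_{b-1}$ and the Pieri
rule give
\begin{equation}\label{eq:difference}
\begin{aligned}
 W_m^2-W_{m-1}W_{m+1}
 &=h_1^2s_{(m-1,m-1)}-h_1s_{(m,m-1)}+s_{(m,m)}\\
 &=h_1s_{(m-1,m-1,1)}+s_{(m,m)}.
\end{aligned}
\end{equation}
Let $m\ge3$. The last line of \eqref{eq:difference} is then
\[
 s_{(m,m)}+s_{(m,m-1,1)}+s_{(m-1,m-1,1,1)}+s_{(m-1,m-1,2)}.
\]
The first three terms add up to $e_2s_{(m-1,m-1)}$, and the fourth occurs in
$e_2s_{(m-1,m-2,1)}$. Formula \eqref{eq:difference} with $m-1$ in place of
$m$ shows that $s_{(m-1,m-1)}+s_{(m-1,m-2,1)}\le_sW_{m-1}^2$. This proves
\eqref{eq:square}.

Next, $e_3[e_2]=s_{(3,1,1,1)}+s_{(2,2,2)}$ by the classical expansion of
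$\prod_{i<j}(1-x_ix_j)$ \cite[Chapter~I, \S5, Example~9(a)]{Macdonald}. The
first term occurs in $W_2W_4=e_2s_{(3,1)}$ and the second in
$h_1s_{(2,2,1)}$. Thus \eqref{eq:cube} follows from \eqref{eq:difference}
with $m=3$.
\end{proof}

\section{Schur positivity of Boolean \texorpdfstring{$Q$}{Q}-sums}
\label{sec:boolean}

If $1\in T$, then $f_1^T=p_1$, and the terms of \eqref{eq:recursion} with
$k=1$ add up to $\sum_{w\in\Lyn_n}W_w$. We show that this sum absorbs every
negative contribution that arises in the induction, apart from a multiple
of $s_{(1^n)}$.

\subsection{A lower bound for the Lyndon sum}

\begin{proposition}\label{prop:absorb}
For every $n\ge1$,
\begin{equation}\label{eq:absorb}
 \sum_{w\in\Lyn_n}W_w\ \ge_s\
 \sum_{\substack{1\le j\le n-2\\ j\text{ odd}}}s_{(n-j,1^j)}
 +\sum_{\substack{k\mid n\\k\ge4}}\ \sum_{u\in\Lyn_{n/k}}e_k[W_u].
\end{equation}
\end{proposition}

\begin{proof}
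Assign one or two words of weight $n$ to each term on the right, as follows.
In the last row, write $u=av$, where $a$ is the first letter of $u$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cl}
 \text{term}&\text{type}&\text{assigned word}\\ \hline
 s_{(n-j,1^j)},\ j=2r+1&\text{(a)}&\word{2^r,\,n-2r}\\ \hline
 e_k[W_2]&\text{(b)}&\word{2^{k-3},\,3,\,3}\\ \hline
 e_k[W_m],\ m\ge3&\text{(c)}&\word{m-1,\,m^{k-2},\,m+1}\\
 &\text{(d)}&\word{2,\,m-1,\,m,\,m-1,\,m^{k-3}}\\ \hline
 e_k[W_u],\ |u|\ge2&\text{(e)}&a\,u^{k-1}v
\end{array}
\]
Since every $W_w$ is Schur-positive, the following three claims suffice.

\smallskip
\emph{Each term is dominated by the sum of $W_w$ over its assigned words.}
For type (a), adding $r$ vertical dominoes to the first column of $(n-j,1)$
shows that $s_{(n-j,1^j)}$ occurs in $e_2^rs_{(n-j,1)}=W_2^rW_{n-2r}$. For
the other types, use $e_k\le_se_3p_1^{k-3}\le_sp_1^k$. By
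\eqref{eq:plethysm} and Lemma~\ref{lem:pieri},
\begin{align*}
 e_k[W_2]&\le_sW_2^{k-3}e_3[W_2]\le_sW_2^{k-3}W_3^2,\\
 e_k[W_m]&\le_sW_m^k
   \le_sW_m^{k-2}\bigl(W_{m-1}W_{m+1}+W_2W_{m-1}^2\bigr),\\
 e_k[W_u]&\le_sW_u^k=W_{au^{k-1}v}.
\end{align*}

\smallskip
\emph{The assigned words are Lyndon words.}
A single letter is a Lyndon word. So is any word that begins with a run of
its least letter, has only shorter runs of that letter elsewhere, and ends
with a larger letter. This covers types (a)--(d), because $k\ge4$ and
$n-2r\ge3$. In type (e), $u$ is a Lyndon word of length at least two.
Comparison with its rotations shows that $a$ is its least letter, that it
begins with a longest run of $a$, and that it ends with a larger letter. In
$au^{k-1}v$ the initial run has been lengthened and no other has, so the
same criterion applies.

\smallskip
\emph{No word is assigned twice.}
A \emph{descent} is a letter followed by a smaller one. Words of types (a),
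(b), and (c) have no descent, and contain respectively one, two, and at
least three letters greater than $2$. A word of type (d) has exactly one
descent. A word of type (e) has at least $k-2\ge2$ descents, one between
each two consecutive copies of $u$. A word thus determines its type. Within
each of the types (a)--(d), the last letter determines the term, since $n$
is fixed.

Finally, suppose that $(u,k)$ and $(u',k')$ give the same word of type (e),
of length $N=k|u|=k'|u'|$. Then $u^{k-1}$ and $(u')^{k'-1}$ have a common
prefix of length at least $3N/4\ge|u|+|u'|$. This prefix has period $|u'|$,
so the $|u|$ letters that follow its first $|u'|$ letters spell $u$. If
$|u'|<|u|$, they also spell a nontrivial rotation of $u$, which is
impossible for a Lyndon word. By symmetry $|u|=|u'|$, and hence
$(u,k)=(u',k')$.
\end{proof}

\subsection{The classification}

The sign coefficient and the necessity of $1\in J$ are elementary. We obtain
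them in the same way as \cite[Lemma~2.5 and Theorem~4.6]{Oh}.

\begin{lemma}\label{lem:sign}
For every $T$ and $n$,
\[
 [s_{(1^n)}]f_n^T=
 \begin{cases}
  \one_{n\in T},&n\text{ odd},\\
  \one_{n/2\in T}-\one_{n\in T},&n\text{ even}.
 \end{cases}
\]
\end{lemma}

\begin{proof}
A permutation in $S_n$ with $i$ cycles has sign $(-1)^{n-i}$. For $n=dm$, it
follows that
\[
 [s_{(1^n)}]Q_{n,d}=\frac{(-1)^n}m\sum_{j\mid m}\mu(j)(-1)^{m/j}.
\]
As $(-1)^i=-1+2\cdot\one_{2\mid i}$, M\"obius inversion shows that the sum
over $j$ is $-1$ for $m=1$, is $2$ for $m=2$, and vanishes for $m>2$. Now
sum over $d\in T\cap\D(n)$.
\end{proof}

\begin{theorem}\label{thm:boolean}
Let $n\ge1$ and $J\subseteq\D(n)$. Then $Q_{n,J}$ is Schur-positive if and
only if $J$ is empty or satisfies both of the following conditions:
\begin{enumerate}
\item[(i)] $1\in J$;
\item[(ii)] if $n$ is even and $n\in J$, then $n/2\in J$.
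\end{enumerate}
If \textup{(i)} holds and \textup{(ii)} fails, then
$[s_{(1^n)}]Q_{n,J}=-1$ and $[s_\lambda]Q_{n,J}\ge0$ for all
$\lambda\ne(1^n)$.
\end{theorem}

\begin{proof}
Fix a set $T$ containing $1$. We prove by induction on $n$ that
\begin{equation}\label{eq:claim}
 [s_\lambda]f_n^T\ge0\qquad(\lambda\vdash n,\ \lambda\ne(1^n)).
\end{equation}
This is vacuous for $n=1$. Let $n\ge2$. Since $\Lyn_1=\varnothing$, only
divisors $k<n$ contribute to \eqref{eq:recursion}. For these $k$, the
induction hypothesis and Lemma~\ref{lem:sign} give $f_k^T\ge_s0$ if $k\le3$,
and $f_k^T\ge_s-e_k$ if $k\ge4$. Using $f_1^T=p_1$, \eqref{eq:plethysm}, and
Proposition~\ref{prop:absorb}, we find
\begin{align*}
 f_n^T
 &\ge_s\one_{n\in T}\,p_n+\sum_{w\in\Lyn_n}W_w
   -\sum_{\substack{k\mid n\\k\ge4}}\ \sum_{u\in\Lyn_{n/k}}e_k[W_u]\\
 &\ge_s\one_{n\in T}\,p_n
   +\sum_{\substack{1\le j\le n-2\\ j\text{ odd}}}s_{(n-j,1^j)}.
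\end{align*}
Since $p_n=\sum_{j=0}^{n-1}(-1)^js_{(n-j,1^j)}$, this proves
\eqref{eq:claim}.

When $1\in J$, all the assertions follow from \eqref{eq:claim} and
Lemma~\ref{lem:sign} with $T=J$. When $J$ is empty, $Q_{n,J}=0$. In the
remaining case, $d\coloneqq\min J>1$. The power-sum expansion of $Q_{n,J}$
then contains $p_d^{n/d}$ with coefficient $d/n$ and does not contain
$p_1^n$. Every $s_\lambda$ with $\lambda\vdash n$ contains $p_1^n$ with a
positive coefficient, so $Q_{n,J}$ is not Schur-positive.
\end{proof}

\begin{example}
For $n=8$ and $1\in T$, the recursion reads
\begin{align*}
 f_8^T={}&\one_{8\in T}\,p_8+f_2^T[W_4]+f_4^T[W_2]\\
 &+W_8+W_2W_6+W_2^2W_4+W_2W_3^2+W_3W_5.
\end{align*}
The first three terms of the second line absorb the negative coefficients of
$p_8$ at $(7,1)$, $(5,1^3)$, and $(3,1^5)$. If $4\in T$ and $2\notin T$,
then $f_4^T[W_2]$ contains the term $-e_4[W_2]$, which is absorbed by
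$W_2W_3^2$.
\end{example}

\subsection{Sundaram's conjectures}

The conjectures follow from the classification as in \cite{Oh}.

\begin{corollary}\label{cor:sundaram}
Let $T$ be nonempty. All the functions $f_n^T$ are Schur-positive if and
only if $T$ contains $1$ and contains half of each of its even elements. In
that case $\prod_{d\in T}(1-p_d)^{-1}$ is Schur-positive.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:boolean} to $T\cap\D(n)$ for every $n$. The last
assertion follows from \eqref{eq:plethysm} and Sundaram's identity
\[
 \prod_{d\in T}(1-p_d)^{-1}=\sum_{r\ge0}h_r\Bigl[\sum_{n\ge1}f_n^T\Bigr]
\]
\cite[Theorem~6.4 and Corollary~6.5]{SundaramVariations}, since the
plethysms $\ell_m[p_d]$ have integral Schur coefficients.
\end{proof}

The condition holds for $\{1,k\}$ and $\{k^j:j\ge0\}$ when $k$ is odd or
$k=2$, and for $\{1,\ldots,k\}$ for every $k$. These cases give
\cite[Conjectures~1--4]{SundaramPrimePower}.

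\section{Schur positivity of Ramanujan squares}\label{sec:ramanujan}

We first show that $R_n^{\sq}$ is multiplicative for a product that
preserves Schur positivity, and then treat prime powers. Let $\chi^\lambda$
be the character of the Specht module $S^\lambda$, let $\chi^\lambda_\rho$
be its value at cycle type $\rho$, and put $f^\lambda\coloneqq\dim
S^\lambda$. Thus $[s_\lambda]p_\rho=\chi^\lambda_\rho$. Call $F$ of degree
$n$ \emph{strictly positive} if $[s_\lambda]F>0$ for all $\lambda\vdash n$.
Equivalently, $F\ge_s\delta p_1^n$ for some $\delta>0$.

\subsection{Multiplicativity}

The action on $\{1,\ldots,a\}\times\{1,\ldots,b\}$ embeds $S_a\times S_b$ in
$S_{ab}$. With $\ch$ the Frobenius characteristic, the \emph{arithmetic
product} (compare \cite{MaiaMendez}) is the bilinear operation
\[
 \ch(\chi)\boxtimes\ch(\theta)\coloneqq
 \ch\operatorname{Ind}_{S_a\times S_b}^{S_{ab}}(\chi\times\theta).
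\]
It takes pairs of Schur-positive functions to Schur-positive functions.

\begin{lemma}\label{lem:multiplicative}
If $\gcd(a,b)=1$, then
\[
 p_d^{a/d}\boxtimes p_e^{b/e}=p_{de}^{ab/(de)}\quad(d\mid a,\ e\mid b),
 \qquad
 R_a^{\sq}\boxtimes R_b^{\sq}=R_{ab}^{\sq}.
\]
\end{lemma}

\begin{proof}
Let $g\in S_a$ and $h\in S_b$ have cycle types $(d^{a/d})$ and $(e^{b/e})$.
By Frobenius reciprocity,
\[
 [s_\lambda]\bigl(p_d^{a/d}\boxtimes p_e^{b/e}\bigr)
 =\sum_{\alpha\vdash a,\ \beta\vdash b}\chi^\alpha(g)\chi^\beta(h)
  \langle\operatorname{Res}\chi^\lambda,\chi^\alpha\times\chi^\beta\rangle
 =\chi^\lambda(g,h).
\]
All cycles of $(g,h)\in S_{ab}$ have length $de$, which proves the first
formula. The second follows because \eqref{eq:ramanujan} gives
$c_{de}(ab/(de))=c_d(a/d)\,c_e(b/e)$.
\end{proof}

\subsection{Prime powers}

A group $G$ whose order divides $n$ acts freely on $n$ points. If $g\in G$
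has order $o(g)$, all its cycles have length $o(g)$. The sum of a character
over $G$ is $|G|$ times the dimension of the $G$-fixed subspace, so
\begin{equation}\label{eq:Z}
 Z_n(G)\coloneqq\sum_{g\in G}p_{o(g)}^{n/o(g)}\ge_s0.
\end{equation}
We write $C_M$ for the cyclic group of order $M$.

We also use the following theorem of Littlewood \cite{Littlewood}; see also
\cite[Chapter~I, \S5, Example~24]{Macdonald} and \cite{Albion}. For each
$\lambda\vdash2N$ there are a sign $\eps$ and a character $\theta$ of a
possibly zero representation of $S_N$ such that
\begin{equation}\label{eq:littlewood}
 \chi^\lambda_{(2\rho_1,2\rho_2,\ldots)}=\eps\,\theta_\rho
 \qquad\text{for all }\rho\vdash N.
\end{equation}
Explicitly, $\theta=0$ if $\lambda$ has nonempty $2$-core, and otherwise
$\ch\theta=s_\alpha s_\beta$, where $(\alpha,\beta)$ is the $2$-quotient of
$\lambda$.

\begin{proposition}\label{prop:prime-power}
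If $n\ne2$ is a prime power, then $R_n^{\sq}$ is strictly positive.
\end{proposition}

\begin{proof}
Write $n=q^A$ with $q$ prime, and put $M\coloneqq q^{\lfloor A/2\rfloor}$.
For a divisor $d>1$ of $n$, formula \eqref{eq:ramanujan} gives
\begin{equation}\label{eq:local}
 c_d(n/d)^2=
 \begin{cases}
  d^2(1-1/q)^2,&d\le M,\\
  M^2,&d=qM\text{ and }A\text{ is odd},\\
  0,&\text{otherwise}.
 \end{cases}
\end{equation}
For $1<d\le M$, the group $C_M^2$ has $d^2(1-1/q^2)$ elements of order $d$.
Therefore
\[
 R_n^{\sq}=\frac2{q+1}\,p_1^n+\frac{q-1}{q+1}\,Z_n(C_M^2)
 +\one_{A\text{ odd}}\,M^2p_{qM}^M .
\]
By \eqref{eq:Z}, this settles the case of even $A$. For odd $A$ we have
$Z_n(C_{qM}\times C_M)=Z_n(C_M^2)+(q-1)M^2p_{qM}^M$, and so
\[
 R_n^{\sq}=\frac2{q+1}\,p_1^n+\frac{q(q-3)}{q^2-1}\,Z_n(C_M^2)
 +\frac1{q-1}\,Z_n(C_{qM}\times C_M).
\]
This settles the case $q\ge3$.

There remains $q=2$ and $n=2M^2>2$. Fix $\lambda\vdash n$, and take $\eps$
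and $\theta$ as in \eqref{eq:littlewood} with $N=M^2$. By \eqref{eq:local},
\[
 [s_\lambda]R_n^{\sq}=f^\lambda+\eps B,
 \qquad
 B\coloneqq\sum_{e\mid M}e^2\,\theta_{(e^{N/e})}
 =\frac43\sum_{g\in C_M^2}\theta(g)-\frac13\theta(1),
\]
where $C_M^2$ acts freely on $N$ points. If $\eps=1$, the second expression
for $B$ gives $B\ge-\theta(1)/3$. Since
$\theta(1)=\chi^\lambda_{(2^N)}\le f^\lambda$, the coefficient is positive.
If $\eps=-1$, then $Z_n(C_2^A)=p_1^n+(n-1)p_2^N\ge_s0$ gives
$(n-1)\theta(1)\le f^\lambda$. The first expression for $B$ now yields
\[
 B\le\theta(1)\sum_{e\mid M}e^2=\frac{2n-1}3\,\theta(1)
 \le\frac{2n-1}{3(n-1)}\,f^\lambda<f^\lambda,
\]
and the coefficient is again positive.
\end{proof}

\subsection{Arbitrary degrees}

\begin{theorem}\label{thm:ramanujan}
Let $n\ge1$ and $\lambda\vdash n$. If $n\equiv2\pmod4$ and $\lambda=(1^n)$,
then $[s_\lambda]R_n^{\sq}=0$. In every other case,
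$[s_\lambda]R_n^{\sq}>0$.
\end{theorem}

\begin{proof}
For coprime $a$ and $b$ we have $p_1^a\boxtimes p_1^b=p_1^{ab}$, so the
arithmetic product of strictly positive functions of degrees $a$ and $b$ is
strictly positive. As $R_1^{\sq}=p_1$, Lemma~\ref{lem:multiplicative} and
Proposition~\ref{prop:prime-power} prove the theorem for
$n\not\equiv2\pmod4$.

Let $n=2b$ with $b$ odd. By the case just proved, there are
$\delta,\delta'>0$ with $\delta p_1^b\le_sR_b^{\sq}\le_s\delta'p_1^b$. Taking
the arithmetic product with $R_2^{\sq}=p_1^2+p_2=2s_{(2)}$ gives
\[
 \delta\,(p_1^n+p_2^b)\le_sR_n^{\sq}\le_s\delta'\,(p_1^n+p_2^b).
\]
Let $g\in S_n$ have cycle type $(2^b)$. The coefficient of $s_\lambda$ in
$p_1^n+p_2^b$ is $f^\lambda+\chi^\lambda(g)$. It is nonnegative, and
vanishes exactly when $g$ acts as $-1$ on $S^\lambda$. This happens for
$\lambda=(1^n)$, because $g$ is odd. Conversely, suppose that $g$ acts as
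$-1$. The permutations acting by scalars form a normal subgroup containing
an odd permutation, and this subgroup must be $S_n$. Hence $S^\lambda$ is
one-dimensional and nontrivial, so $\lambda=(1^n)$.
\end{proof}

\section{A further question}\label{sec:questions}

Littlewood's theorem was needed only for odd powers of $2$. It can be
avoided in degree $8$, where $R_8^{\sq}=\frac12Z_8(G)+\frac12Z_8(C_4)$ with
$G$ the quaternion group.

\begin{question}
Let $n=2^A$ with $A\ge5$ odd. Is $R_n^{\sq}$ a nonnegative linear
combination of Frobenius characteristics of representations induced from
subgroups of $S_n$ that act freely on $\{1,\ldots,n\}$?
\end{question}

\end{document}
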